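# An elementary proof of the local law for the number of small prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenenbaum has determined the order of magnitude of the number of integers $n\le x$ having exactly $k$ prime factors up to $y$, uniformly for $y\le x$ and $k\ll\log\log y$. We give a short proof which uses only the estimates of Chebyshev and Mertens.

**2020 Mathematics Subject Classification:** 11N25, 11N37, 11N60.

## 1. Introduction and statement of results

Write $\nu(n,y)$ for the number of distinct primes $p\le y$ dividing $n$, and put
$$N_k(x,y):=\#\{n\le x:\ \nu(n,y)=k\}\qquad(x\ge y\ge3,\ k\ge1).$$
Alladi noticed that this quantity behaves differently for small $y$ and for $y$ close to $x$, and asked how one regime turns into the other. With $\log_2:=\log\log$, set
$$L:=\log_2y,\qquad M:=\log_2\min(3x/y,y),$$
so that $0<M\le L$. The main result of Tenenbaum [11, theorem 1.5] is the estimate
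$$N_k(x,y)\asymp\frac{x}{\log y}\left\{\frac{L^{k-1}}{(k-1)!}+\frac{M^k}{k!}\right\}\qquad(1\le k\ll L).\tag{1.1}$$
Alladi and Molnar [1] studied the question at the same time, and found the same two terms for fixed $k$. For prime factors taken from an arbitrary set, bounds of Poisson type go back to Halász [5] and Sárközy [7]; see also Balazard [2].

The proof of (1.1) in [11] has three main inputs: an upper bound from the theory of effective mean values of multiplicative functions [10], an estimate for the number of integers free of small prime factors, and the case $y=x$, which is due to Sathe and Selberg [8]. These are combined in different ways in six regions of the parameters. The first input can be replaced by the elementary inequality of Tudesq [12] and Ford [3], but this leaves the other two, and the subdivision, in place.

We prove (1.1) without these inputs and without the subdivision. All that we assume (see [9, ch. I.1]) is that, for $T\ge2$, we have Chebyshev's bounds
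$$\vartheta(T):=\sum_{p\le T}\log p\asymp T,\qquad\sum_{q\le T}1\ll\frac T{\log T},\tag{1.2}$$
and Mertens' estimates
$$\sum_{p\le T}\frac{\log p}p=\log T+O(1),\quad\sum_{p\le T}\frac1p=\log_2T+O(1),\quad\prod_{p\le T}\Big(1-\frac1p\Big)^{-1}\asymp\log T.\tag{1.3}$$
Throughout, $p$ denotes a prime and $q>1$ a prime power.

The plan is to compare $N_k(x,y)$, from above and from below, with the sums
$$H_j(t):=\sum_{\substack{m\le t\\ \nu(m,y)=j}}\frac1m,\qquad H_j^*(t):=\sum_{\substack{m\le\sqrt t,\ m\text{ odd}\\ \nu(m,y)=j}}\frac1m,$$
which are easy to estimate.

**Proposition 1.1.** *Let $t\ge1$, $y\ge3$, and $\lambda:=\log_2\min(3t,y)$. There is an absolute constant $c>0$ such that, uniformly for $j\ge0$,*
$$H_j(t)\ll\frac{\log(ty)}{\log y}\,\frac{(\lambda+c)^j}{j!}.\tag{1.4}$$
*For each integer $A\ge1$ there is a constant $\lambda_0(A)$ such that, if $\lambda\ge\lambda_0(A)$ and $0\le j\le A\lambda$, then*
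$$H_j^*(t)\gg_A\frac{\log(ty)}{\log y}\,\frac{\lambda^j}{j!}.\tag{1.5}$$

The two terms of (1.1) come from $(j,t)=(k-1,x)$, for which $\lambda=L$, and from $(j,t)=(k,x/y)$, for which $\lambda=M$. In both cases $\log(ty)\asymp\log x$.

The comparison from above requires no restriction on $k$.

**Theorem 1.2.** *With $c$ as above, we have, uniformly for $x\ge y\ge3$ and $k\ge1$,*
$$N_k(x,y)\ll\frac x{\log y}\left\{\frac{(L+c)^{k-1}}{(k-1)!}+\frac{M^k}{k!}\right\}.\tag{1.6}$$

For $y=x$ this is the Hardy–Ramanujan inequality [6]. Our proofs of (1.4) and (1.6) follow Ford [3, §4], whose method is close to that of [12] and rests on the logarithmic weights of Chebyshev and Wirsing. The only substantial change is that, on removing a prime $p>y$ from an integer $n\le x$, we keep the information that the cofactor is at most $x/y$.

The comparison from below completes the proof of Tenenbaum's theorem.

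**Theorem 1.3.** *Let $\kappa>0$. Estimate (1.1) holds, with implied constants depending only on $\kappa$, whenever $x\ge y\ge3$, $1\le k\le L/\kappa$, and $N_k(x,y)\ne0$. The last condition is automatically satisfied for $y\ge y_0(\kappa)$.*

The non-vanishing condition is not stated in [11]. It concerns only bounded $y$, and it cannot be omitted: $N_3(x,3)=0$, while $k=y=3$ is admissible for small $\kappa$.

The main simplification lies in the lower bound by the first term of (1.1). Take an odd integer $m$ with $\nu(m,y)=k-1$, and a prime $p\nmid m$. If $p\le y$ then $\nu(mp,y)=k$, and if $p>y$ then $\nu(2mp,y)=k$. Thus every such prime can be used, and the position of $y$ relative to $x$ plays no part.

Theorem 1.3 contains the other order-of-magnitude statements of [11]. The expression in braces in (1.1) is at most $(1+1/\kappa)L^k/k!$, which gives the upper bound in [11, theorem 1.2]. If $y\le x^{1-\delta}$ with fixed $0<\delta<1$, then $L-M\le\log(1/\delta)$. Since $L^k\le M^k+(L-M)kL^{k-1}$, the same expression is then $\asymp L^k/k!$, as in [11, theorem 1.4]. The asymptotic formulae obtained in [1] and [11] for restricted ranges are not considered here.

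## 2. Proof of Proposition 1.1

Put $z:=\min(3t,y)$, so that $\lambda=\log_2z$. Every positive integer is uniquely a product $ab$ in which the prime factors of $a$ are at most $y$ and those of $b$ exceed $y$. Hence
$$H_j(t)\le\frac1{j!}\Big(\sum_{p\le z}\frac1{p-1}\Big)^j\prod_{y<p\le ty}\Big(1-\frac1p\Big)^{-1},$$
and (1.4) follows from (1.3).

For (1.5), let $a$ run over the products of $j$ distinct odd primes $\le y$, and let $b$ run over the integers with no prime factor $\le y$, subject to $a,b\le t^{1/4}$. Then
$$H_j^*(t)\ge\sum_a\frac1a\ \sum_b\frac1b.\tag{2.1}$$
Both factors are handled by standard devices. As in [4, lemma 2.1], the factorization above gives
$$\sum_b\frac1b\ge\prod_{p\le y}\Big(1-\frac1p\Big)\sum_{n\le t^{1/4}}\frac1n\gg\frac{\log t}{\log y}.$$
This sum is also at least $1$, so it is $\gg\log(ty)/\log y$.

For the sum over $a$ we use a first moment argument. Let $B:=44A^2$, let $\mathcal P$ be the set of primes with $B<p\le z^{1/B}$, and put $E:=\sum_{p\in\mathcal P}1/p$. If $\lambda_0(A)$ is large enough, then by (1.3)
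$$E=\lambda+O_A(1),\qquad j\le2AE,\qquad\sum_{p\in\mathcal P}\frac1{p^2}\le\frac1B,\qquad\sum_{p\in\mathcal P}\frac{\log p}p\le\frac{2\log z}B.$$
We may also assume that $z\ge3^5$, so that $z^{1/5}\le(z/3)^{1/4}\le t^{1/4}$.

Draw $j$ primes independently from $\mathcal P$, choosing $p$ with probability $1/(pE)$. The probability that two of them coincide is at most
$$\binom j2\frac1{BE^2}\le\frac{2A^2}B.$$
The logarithm of their product has expectation at most $4A(\log z)/B$. By Markov's inequality, the product exceeds $z^{1/5}$ with probability at most $20A/B$. These two probabilities add up to at most $\frac12$, so the product is one of our integers $a$ with probability at least $\frac12$. A given $a$ arises with probability at most $j!/(aE^j)$. Therefore
$$\sum_a\frac1a\ge\frac{E^j}{2\,j!}=\frac{\lambda^j}{2\,j!}\Big\{1+O_A\Big(\frac1\lambda\Big)\Big\}^j\gg_A\frac{\lambda^j}{j!},$$
because $j\le A\lambda$ and $\lambda$ is large. Inserting both bounds in (2.1) gives (1.5). $\square$

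## 3. Proof of Theorem 1.2

Let $\mathcal N$ be the set of integers counted by $N_k(x,y)$. Write $q\,\|\,n$ if $q\mid n$ and $(q,n/q)=1$. Since $k\ge1$, every $n\in\mathcal N$ has at least one such divisor $q$, so
$$\log x=\log\frac xn+\sum_{q\|n}\log q\le\sum_{q\|n}\log\frac{x}{n/q}.\tag{3.1}$$
Put $m:=n/q$, and let $p$ be the prime dividing $q$. If $p\le y$, then $\nu(m,y)=k-1$. If $p>y$, then $\nu(m,y)=k$ and $m\le x/y$.

Now sum (3.1) over $n\in\mathcal N$. By (1.2), each value of $m$ contributes at most $\sum_{q\le x/m}\log(x/m)\ll x/m$. Thus
$$N_k(x,y)\log x\ll xH_{k-1}(x)+xH_k(x/y),$$
and (1.4) yields
$$N_k(x,y)\ll\frac x{\log y}\left\{\frac{(L+c)^{k-1}}{(k-1)!}+\frac{(M+c)^k}{k!}\right\}.$$
As $M\le L$, the mean value theorem gives $(M+c)^k\le M^k+ck(L+c)^{k-1}$. This proves (1.6). $\square$

## 4. Proof of Theorem 1.3

From now on, implied constants may depend on $\kappa$. The upper bound follows from Theorem 1.2, since $(L+c)^{k-1}\le \mathrm e^{c/\kappa}L^{k-1}$.

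For the lower bound, take $A:=\lceil1/\kappa\rceil$, and let $K\ge\max\{1,\lambda_0(A)\}$ be a sufficiently large constant. We assume that $L\ge K$ until the last paragraph. With $\mathcal N$ as in §3, we have
$$N_k(x,y)\log x\ge\sum_{n\in\mathcal N}\sum_{p\mid n}\log p.\tag{4.1}$$
Each term of (1.1) will be supplied by one family of pairs $(n,p)$ in this sum.

*The first term.* Let $m\le\sqrt x$ be odd with $\nu(m,y)=k-1$, and let $p\le x/(2m)$ be a prime not dividing $m$. Set
$$n:=\begin{cases}mp&\text{if }p\le y,\\ 2mp&\text{if }p>y.\end{cases}$$
Then $n\in\mathcal N$, and the pair $(n,p)$ determines $m$. Since $x/m\ge\sqrt x$ and $x$ is large, each $m$ contributes to (4.1) at least
$$\vartheta\Big(\frac x{2m}\Big)-\log m\gg\frac xm.$$
By (1.5), it follows that
$$N_k(x,y)\gg\frac{xH_{k-1}^*(x)}{\log x}\gg\frac x{\log y}\,\frac{L^{k-1}}{(k-1)!}.\tag{4.2}$$

*The second term.* If $M\le Kk$, then $M^k/k!\le KL^{k-1}/(k-1)!$, and (4.2) is already the required bound. So suppose that $M>Kk$. Then $k\le M$ and $M\ge K$. In particular (1.5) applies with $(j,t)=(k,x/y)$, and $3x/y\ge\exp\exp K$.

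Let $m\le\sqrt{x/y}$ satisfy $\nu(m,y)=k$, let $y<p\le x/m$, and set $n:=mp$. Again $n\in\mathcal N$, and $(n,p)$ determines $m$. The ratio of $x/m$ to $y$ is at least $\sqrt{x/y}$, which is large. By (1.2), each $m$ therefore contributes to (4.1)
$$\vartheta(x/m)-\vartheta(y)\gg x/m.$$
Consequently,
$$N_k(x,y)\gg\frac{xH_k^*(x/y)}{\log x}\gg\frac x{\log y}\,\frac{M^k}{k!}.$$
Together with (4.2), this proves (1.1), and hence also $N_k(x,y)\neq0$, for $y\ge y_0(\kappa):=\exp\exp K$.

Finally, let $3\le y<y_0(\kappa)$ and $N_k(x,y)\ne0$. The function $n\mapsto\nu(n,y)$ has period $P:=\prod_{p\le y}p\ll1$, so
$$N_k(x,y)\ge\max\{1,\lfloor x/P\rfloor\}\gg x.$$
Each term in braces in (1.1) is at most $\mathrm e^L=\log y$, so the right-hand side of (1.1) is at most $2x$. This completes the proof. $\square$
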